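\documentclass[aps,pra,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bra}[1]{\langle{#1}\vert}
\newcommand{\ket}[1]{\vert{#1}\rangle}
\newcommand{\avg}[1]{\langle{#1}\rangle}
\newcommand{\UG}{\mathcal{U}_{\rm G}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Deterministic simulation of arbitrary Gaussian circuits with linear optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A general Gaussian unitary contains squeezers, which act on the signal itself. Known ways of moving this nonlinearity off line rely either on feed-forward or on a selection among recorded events, and selection takes exponentially many runs when the input photon pattern is prescribed. Here, it is shown that neither is needed if the circuit ends with photon counting. A static passive interferometer supplied with $ML$ two-mode squeezed vacuum states reproduces the photon-counting distribution of any $M$-mode Gaussian unitary, acting on any unknown input state, within total variation distance $7\bar n/\sqrt L$, where $\bar n$ is the mean output photon number. Every run yields a sample. The construction gathers all the squeezing into a last layer of identical two-mode squeezers, which is then traded for beam splitters and a subtraction of photon counts. A conservation argument shows that no simulator with finite photon-number variance is exact, and that the variance used here has the optimal scaling with photon number and squeezing for a single squeezer at fixed accuracy. Boson sampling with Fock inputs and in-line squeezing thereby reduces to passive interferometry with polynomial overhead.
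\end{abstract}

\maketitle

\section{Introduction}

Much of quantum photonics rests on trading an interaction that is hard to apply for a state that can be prepared in advance. Knill, Laflamme and Milburn showed that this trade makes linear optics universal, as long as measurement results can be fed forward~\cite{klm}. Boson sampling~\cite{BS} and its Gaussian variants~\cite{scattershot,GBS} dispense with feed-forward and use only sources, a static passive interferometer and photon counters. It is natural to ask which other circuits such a device can reproduce.

Gaussian circuits~\cite{rev} are the first candidates. With Fock states at the input and photon counting at the output, they describe vibronic transitions from excited molecular levels~\cite{molec,HY}, as well as sampling models that combine single photons with in-line squeezing~\cite{unified}. Their squeezers can be driven by off-line squeezed light through homodyne detection and feed-forward~\cite{FMA}. If the final detection is itself Gaussian, a linear processing of the data can replace the feed-forward (see, e.g., Ref.~\cite{fanizza}), but this does not carry over to photon counts.

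Chakhmakhchyan and Cerf~\cite{CC} proposed a static scheme based on the duality between a beam splitter and a two-mode squeezer under partial time reversal (see also Refs.~\cite{CJ,salazar}). Their device uses two-mode squeezed vacuum states (TMSVs) to generate random pairs of input and output patterns, and a Metropolis chain corrects the distribution of these pairs. The number of runs needed for convergence was left open; as we show below, it is exponential in the number of squeezers. The purification method of Huh and Yung~\cite{HY} needs no correction when the input is thermal. However, it produces a prescribed pattern of $n$ single photons with probability at most $4^{-n}$. In both schemes the input is read off at the end of the experiment, so it can be neither chosen nor unknown.

Here, we construct a static passive circuit that accepts an arbitrary input state and returns, in every run, a sample from the photon-counting distribution of a given Gaussian circuit, up to an error $\varepsilon$. The number of TMSVs is polynomial in the number of modes, the mean photon number and $1/\varepsilon$. The sources depend on the simulated circuit only through bounds on its squeezing and on its output photon number. To our knowledge, this is the first such simulation with polynomial overhead and without feed-forward (our conventions are collected in Appendix~\ref{conv}).

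The method has two building blocks. The first removes a two-mode squeezer placed just before the detectors. It combines photon chopping~\cite{chop} with an observation of Olson {\it et al.}~\cite{olson}, namely that photons added to a uniformly squeezed background traverse a real interferometer as in vacuum and are revealed by parity. Copies of a reference state are used in a related way in the programmable two-outcome measurement of Chabaud {\it et al.}~\cite{chabaud}. This step alone does not suffice, since unequal squeezers cannot be moved through a general interferometer. The second building block overcomes this obstacle: up to an arbitrarily small pure loss, any Gaussian unitary is a passive circuit with squeezed ancillas, followed by one fixed layer of identical two-mode squeezers.

\section{Two-mode squeezer under multiport splitting}\label{split}

Let $\hat f$ and $\hat h$ be two modes, which we call rails. A two-mode squeezer of parameter $\xi=\tanh s$ would turn them into the signal and idler modes
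\be\label{tms}
\begin{split}
\hat b&=\hat f\cosh s-\hat h^\dagger\sinh s,\\
\hat b'&=\hat h\cosh s-\hat f^\dagger\sinh s.
\end{split}
\ee
We wish to count the signal photons without building this squeezer, so $\hat b$ and $\hat b'$ will remain virtual modes throughout. Three standard properties of Eq.~(\ref{tms}) are needed. First, the vacuum of $\hat b$ and $\hat b'$ is the TMSV $\sqrt{1-\xi^2}\sum_n\xi^n\ket{n,n}$ on the rails. Second, the photon-number difference is the same for the rails and the virtual modes,
\be\label{diff}
\hat f^\dagger\hat f-\hat h^\dagger\hat h=\hat b^\dagger\hat b-\hat b'^\dagger\hat b'.
\ee
Third, for several pairs of rails with the same $s$, and for any unitary matrix $U$,
\be\label{cov}
(\hat{\bf f},\hat{\bf h})\to(U\hat{\bf f},U^*\hat{\bf h})
\ \Rightarrow\
(\hat{\bf b},\hat{\bf b}')\to(U\hat{\bf b},U^*\hat{\bf b}').
\ee
In the language of Ref.~\cite{CC}, the rail $\hat h$ runs backwards in time.

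If the idler were empty, Eq.~(\ref{diff}) would already give the signal photon number. In general the idler photons mask it, and the remedy is to separate the two kinds of photons in space. We add $L-1$ pairs of rails, each prepared in the TMSV of parameter $\xi$. We then apply the same real orthogonal $L\times L$ matrix $O$, with first column $O_{l1}=1/\sqrt L$, to the $\hat f$ rails and to the $\hat h$ rails. By Eq.~(\ref{cov}), this splits $\hat b$ and $\hat b'$ evenly among $L$ slots, with vacuum in all the other virtual input ports. Each signal or idler photon therefore falls into an independent, uniformly random slot.

Finally, we count the photons $F_l$ and $H_l$ on the two rails of every slot $l$, and form
\be\label{decode}
K=\sum_{l=1}^L\max\{0,F_l-H_l\}.
\ee
According to Eq.~(\ref{diff}), $F_l-H_l$ is the number of signal photons minus the number of idler photons in slot $l$. This is an identity between commuting observables, so the joint distribution of these differences may be computed as if the virtual photons had been counted. Hence $K$ equals the signal photon number unless some slot contains both a signal and an idler photon, an event that we call a collision.

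A given signal photon meets a given idler photon with probability $1/L$. If the procedure is applied separately to $M$ pairs of rails in an arbitrary joint state, the union bound gives
\be\label{coll}
p_{\rm coll}\le\frac1L\sum_{j=1}^M\avg{\hat b_j^\dagger\hat b_j\,\hat b_j'^\dagger\hat b_j'}.
\ee
The many photons brought in by the added TMSVs do not enter this bound, because they cancel in pairs in every slot.

\section{Two-rail linear optical circuit}\label{circuit}

We now build a passive circuit whose virtual signal modes are, up to a small loss, the outputs of a given Gaussian unitary $\UG$. The Bloch-Messiah theorem~\cite{BM} states that
\be\label{BM}
\UG=\mathcal U_{\rm A}\Big[\bigotimes_{j=1}^M\mathcal S(r_j)\Big]\mathcal U_{\rm B},\qquad 0\le r_j\le r,
\ee
where $\mathcal U_{\rm A}$ and $\mathcal U_{\rm B}$ are passive, with matrices $U_{\rm A}$ and $U_{\rm B}$, and $r>0$ is any bound on the squeezing. The squeezer $\mathcal S(\rho)$ maps a mode $\hat a$ onto
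\be
\hat a(\rho)\equiv\hat a\cosh\rho+\hat a^\dagger\sinh\rho .
\ee
Given $r$ and $L$, we fix two squeezing degrees $s$ and $R$ by
\be\label{param}
\cosh2s=e^{2r},\qquad \sinh^2R=\sqrt L\,\sinh s\cosh s,
\ee
so that $\xi=\tanh s=\sqrt{\tanh r}$. We also define
\be\label{delta}
\delta=1-\eta=\frac{\sinh^2s}{\sinh^2R}=\frac{\xi}{\sqrt L}<1 .
\ee

The input is first sent through $\mathcal U_{\rm B}$. Consider its $j$th output mode, which we call $\hat a_0$ (the index $j$ is omitted for the moment). We bring in one TMSV of squeezing degree $R$, combine its two legs on a balanced beam splitter to obtain modes $\hat a_1$ and $\hat a_2$, and add an empty mode $\hat a_3$. Setting
\be
\hat c_i=\hat a_i(\rho_i),\qquad(\rho_0,\rho_1,\rho_2,\rho_3)=(r_j,R,-R,0),
\ee
we see that $\hat c_0$ is the desired output of the $j$th squeezer, while $\hat c_1$, $\hat c_2$ and $\hat c_3$ annihilate the ancillary state.

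The aim is to obtain a virtual signal $\hat b=\sum_i\sqrt{\lambda_i}\,\hat c_i$, with weights $\lambda_i\ge0$ that sum to one. Separating annihilation from creation operators and comparing with Eq.~(\ref{tms}), we are led to
\be\label{rails}
\begin{split}
\hat f&=\sum_{i=0}^3\sqrt{\lambda_i}\,\frac{\cosh\rho_i}{\cosh s}\,\hat a_i,\\
\hat h&=-\sum_{i=0}^3\sqrt{\lambda_i}\,\frac{\sinh\rho_i}{\sinh s}\,\hat a_i .
\end{split}
\ee
Both are passive combinations of the four modes. They are two outputs of a real four-port coupler whenever the two rows of coefficients are orthonormal, that is, whenever
\be\label{cond}
\sum_i\lambda_i\sinh^2\rho_i=\sinh^2s,\qquad\sum_i\lambda_i\sinh2\rho_i=0 .
\ee
Appendix~\ref{coupler} gives an explicit solution with $\lambda_0=\eta$ for every $r_j\in[0,r]$. The other two outputs of the coupler are discarded. The cancellation of the amplifier noise by an entangled ancilla is akin to all-optical teleportation~\cite{ralph}, and finite squeezing appears as pure loss, as it does in gain-tuned teleportation~\cite{MBLO}.

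Crucially, $s$ and $\eta$ are the same for all $j$, even though the $r_j$ differ. We may thus use Eq.~(\ref{cov}), and apply $U_{\rm A}$ to the $M$ rails $\hat f$ and $U_{\rm A}^*$ to the $M$ rails $\hat h$. The virtual signal modes become
\be\label{loss}
\hat{\bf b}=\sqrt\eta\,\hat{\bf d}+\sqrt\delta\,\hat{\bf v},
\ee
where $\hat{\bf d}=U_{\rm A}\hat{\bf c}_0=\UG^\dagger\hat{\bf a}\,\UG$ are the outputs of the ideal circuit, and
\be
\hat v_j=\frac1{\sqrt\delta}\sum_{j'=1}^M(U_{\rm A})_{jj'}\sum_{i=1}^3\sqrt{\lambda_{ij'}}\,\hat c_{ij'} .
\ee
The $\hat v_j$ are canonical modes, since $\sum_{i\ge1}\lambda_{ij'}=\delta$. They act on the ancillas only and annihilate their state. Therefore, Eq.~(\ref{loss}) describes exactly the unitary $\UG$ followed by a pure loss of transmissivity $\eta$ in each mode.

\section{Simulation procedure}\label{proc}

Putting the two blocks together, one run of the simulator consists of the following steps.
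\begin{enumerate}
\item Send the input state through $\mathcal U_{\rm B}$.
\item Couple each mode to one TMSV of squeezing degree $R$ and to one empty mode, as in Eq.~(\ref{rails}).
\item Apply $U_{\rm A}$ and $U_{\rm A}^*$ to the two sets of rails.
\item Mix each pair of rails with $L-1$ TMSVs of squeezing degree $s$, as in Sec.~\ref{split}.
\item Count the photons and return the pattern ${\bf K}=\{K_1,\dots,K_M\}$ given by Eq.~(\ref{decode}).
\end{enumerate}
Steps 1--4 form a single static interferometer with $2M(L+1)$ modes, fed with $ML$ TMSVs. Our main result is the following.

{\it For every $M$-mode Gaussian unitary of the form~(\ref{BM}), every $L\ge1$ and every input state $\varrho$, the distribution $p_{\rm sim}$ of ${\bf K}$ and the ideal distribution $p({\bf k})=\bra{\bf k}\UG\varrho\,\UG^\dagger\ket{\bf k}$ satisfy}
\be\label{main}
\frac12\sum_{\bf k}\big|p_{\rm sim}({\bf k})-p({\bf k})\big|\le\frac{7\,\bar n\sqrt{\tanh r}}{\sqrt L},
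\ee
{\it where $\bar n$ is the mean total photon number under $p$.}

The proof is given in Appendix~\ref{error}. There are only two sources of error. The loss in Eq.~(\ref{loss}) removes a photon with probability at most $\delta\bar n$. Reducing this loss populates the idlers, with at most $\xi^2/\delta$ noise photons each, which leads to collisions with probability of order $\xi^2\bar n/(\delta L)$. The choice~(\ref{delta}) balances the two effects.

An error $\varepsilon$ is thus reached with $L=\lceil49\bar n^2/\varepsilon^2\rceil$. This is polynomial in the size of the problem, since $\bar n\le e^{2r}(\bar n_{\rm in}+M/2)$ for an input with $\bar n_{\rm in}$ photons on average. The squeezing degree $s$ does not depend on $\varepsilon$. The $M$ stronger sources satisfy $e^{2R}\le2+2e^{2r}\sqrt L$, so their squeezing in decibels grows only logarithmically with $\bar n/\varepsilon$.

Let us return to the task of Ref.~\cite{CC}, which is to sample pairs of patterns from $p_0({\bf m})\,p({\bf k}|{\bf m})$, where $p({\bf k}|{\bf m})=|\bra{\bf k}\UG\ket{\bf m}|^2$ and $p_0$ is a chosen prior. We write $|{\bf m}|=\sum_jm_j$. As Eq.~(\ref{main}) is linear in $\bar n$, it also bounds the error on this joint distribution, with $\bar n$ averaged over $p_0$. For a Gibbs prior, it suffices to feed the simulator with one leg of each of $M$ further TMSVs and to count the photons in the other legs. The uniform prior on the shell $|{\bf m}|=\mathcal N$ follows from the Gibbs prior of mean $\mathcal N$ by keeping the runs in this shell, which occur with probability at least $M/(\mathcal N+M+1)^2$.

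For any other prior, including a single fixed pattern, one draws ${\bf m}$ and injects $\ket{\bf m}$. This state may come from on-demand sources. It may also be heralded mode by mode from TMSVs and stored until all modes are ready. Each attempt succeeds with probability $m_j^{m_j}/(m_j+1)^{m_j+1}\ge1/[e(m_j+1)]$, so at most $e(|{\bf m}|+M)$ attempts are needed on average, and this preparation does not involve $\UG$. Such separate retries are impossible in Refs.~\cite{CC,HY}, where the heralding modes are parts of one entangled state.

The gain over Ref.~\cite{CC} is exponential. Let $\zeta$ be the parameter of the TMSVs in that scheme. We show in Appendix~\ref{runs} that any rule which returns one out of $T$ recorded samples, the Metropolis chain included, has error at most $\varepsilon$ only if
\be\label{T}
T\ge(1-\varepsilon)^2\prod_{j=1}^M\bigg[1+\Big(\frac{1-\zeta}{1+\zeta}\Big)^2\sinh^2r_j\bigg]^{1/2}.
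\ee
This holds for every prior. If the prior has a bounded mean photon number per mode, $T$ remains exponential even when $\zeta$ is allowed to approach one.

Finally, one may ask whether the error in Eq.~(\ref{main}) could be removed altogether. Consider any passive simulator of a single squeezer $\mathcal S(r)$, with an arbitrary ancillary state whose total photon number has variance $V$. Suppose that its error is at most $\varepsilon\le1/72$ on all inputs leading to at most $n$ output photons, with $n\ge2$. An argument of the Wigner-Araki-Yanase type~\cite{AY,ozawa}, given in Appendix~\ref{way}, shows that
\be\label{V}
V+1\ge\frac{n(n-1)\sinh^22r}{32\,\varepsilon}.
\ee
No simulator with finite $V$ is therefore exact, and a cost polynomial in $1/\varepsilon$ is unavoidable. For this circuit, our general procedure uses $V=O(1+n^2\sinh^2(2r)/\varepsilon^2)$. Its dependence on $n$ and $r$ is optimal, and it misses the bound by one power of $\varepsilon$.

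\section{Conclusion}

We have shown that neither in-line squeezing nor feed-forward is needed to sample from a Gaussian circuit that ends with photon counting. A passive interferometer and polynomially many TMSVs reproduce its statistics for every input state, and no event is discarded. In particular, when the photon number and $e^r$ are polynomially bounded, sampling from Gaussian circuits with Fock inputs reduces, with inverse-polynomial error, to sampling from passive circuits with Fock and squeezed-vacuum inputs. This covers vibronic sampling from a specified excited level.

The scheme has limitations. It reproduces the measurement statistics but does not deliver the output state. It needs the input state to be physically supplied. It is also sensitive to loss, since the background photons must cancel in pairs. A uniform loss probability $\ell$ adds to the error at most $\ell$ times the total mean photon number, $\bar n_{\rm in}+2M[(L-1)\sinh^2s+\sinh^2R]$, so we can guarantee tolerance only to inverse-polynomial loss.

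Two questions remain open. The first is whether $L$ can be made linear in $1/\varepsilon$ for all circuits, as it can for a single squeezer (Appendix~\ref{way}). The second is whether a polynomial overhead is possible with sources whose squeezing does not grow with the accuracy.

\appendix

\section{Bogoliubov representation}\label{conv}

We use $\hat a=(\hat x+i\hat p)/\sqrt2$ and work in the Heisenberg picture, with $\mathcal U^\dagger\hat{\bf a}\,\mathcal U=U\hat{\bf a}$ for a passive circuit and $\mathcal S(\rho)^\dagger\hat a\,\mathcal S(\rho)=\hat a(\rho)$ for a squeezer. Any unitary matrix can be realized with beam splitters and phase shifters~\cite{reck}. The error of a simulation always means the total variation distance, as in Eq.~(\ref{main}).

Since $\hat a(\rho)=(e^\rho\hat x+ie^{-\rho}\hat p)/\sqrt2$, a squeezer multiplies $\avg{\hat x^2+\hat p^2}$ by at most $e^{2|\rho|}$. Passive circuits conserve the sum of this quantity over the modes. This gives $\bar n+M/2\le e^{2r}(\bar n_{\rm in}+M/2)$.

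With $\hat a_\pm=(\hat f\pm\hat h)/\sqrt2$, Eq.~(\ref{tms}) yields $(\hat b\pm\hat b')/\sqrt2=\hat a_\pm(\mp s)$. Hence a balanced beam splitter turns a TMSV of squeezing degree $R$ into two modes whose state is annihilated by $\hat a_1(R)$ and $\hat a_2(-R)$, as used in Sec.~\ref{circuit}.

Displacements were omitted from Eq.~(\ref{BM}), as in Ref.~\cite{CC}. They can be moved to the input, where a weakly reflecting beam splitter and a coherent beam implement them to any accuracy~\cite{paris}. A Gaussian channel is a Gaussian unitary acting on the input and on empty environment modes~\cite{rev}. Equation~(\ref{main}) applies to this unitary, with $\bar n$ including the photons emitted into the environment.

For the shell prior of Sec.~\ref{proc}, put $y=\mathcal N/(\mathcal N+M)$. The Gibbs prior $(1-y)^My^{|{\bf m}|}$ is uniform on the shell, to which it gives the weight
\be
\frac{M}{\mathcal N+M}\binom{\mathcal N+M}{\mathcal N}y^{\mathcal N}(1-y)^M .
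\ee
Apart from the first factor, this is the largest of the $\mathcal N+M+1$ terms of a binomial distribution, which proves the bound quoted there.

\section{Four-port coupler}\label{coupler}

We here solve Eqs.~(\ref{cond}) and compute the idler mode. Take $\lambda_0=\eta$ and
\begin{align}
\lambda_{1,2}&=\frac{\sinh^2s-\eta\sinh^2r_j}{2\sinh^2R}\mp\frac{\eta\sinh2r_j}{2\sinh2R},\nonumber\\
\lambda_3&=\frac{\eta\sinh^2r_j}{\sinh^2R}.
\end{align}
Then $\lambda_1+\lambda_2+\lambda_3=\delta$, so the weights sum to one, and both conditions~(\ref{cond}) hold by substitution. The first of them normalizes $\hat h$. It also normalizes $\hat f$, because $\cosh^2\rho_i=1+\sinh^2\rho_i$. The second makes the two rows orthogonal, so they can be completed into a real orthogonal $4\times4$ matrix.

It remains to check the signs. We have $\lambda_3\ge0$ and $\lambda_2\ge\lambda_1$, while
\begin{align}
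2\lambda_1\sinh^2R&=\sinh^2s-\eta\sinh r_j(\sinh r_j+\cosh r_j\tanh R)\nonumber\\
&\ge\sinh^2s-e^{r_j}\sinh r_j\nonumber\\
&=\tfrac12(\cosh2s-e^{2r_j})\ge0
\end{align}
by Eq.~(\ref{param}).

Inserting Eq.~(\ref{rails}) into Eq.~(\ref{tms}), the idler reads
\be
\hat b'=-\sum_i\sqrt{\lambda_i}\Big(\frac{\sinh\rho_i}{\tanh s}\,\hat a_i+\tanh s\cosh\rho_i\,\hat a_i^\dagger\Big).
\ee
Substituting $\hat a_i=\hat c_i\cosh\rho_i-\hat c_i^\dagger\sinh\rho_i$, we obtain
\be\label{idler}
\hat b'=-\sum_{i=0}^3\sqrt{\lambda_i}\,\big(\alpha_i\hat c_i+\beta_i\hat c_i^\dagger\big),
\ee
with
\be
\alpha_i=\frac{\sinh2\rho_i}{\sinh2s},\qquad\beta_i=\frac{\cosh2s-\cosh2\rho_i}{\sinh2s}.
\ee
The inequality $1\le e^{2r_j}\le\cosh2s$ implies $\sinh2r_j\le\sinh^2(2s)/(2\cosh2s)$ and $1\le\cosh2r_j\le\cosh2s$. Therefore,
\be\label{ab}
0\le\alpha_0\le\tfrac12\tanh2s\le\xi,\qquad0\le\beta_0\le\xi .
\ee
For the ancillas, $\beta_1=\beta_2=-\xi\eta/\delta$ and $\beta_3=\xi$. All three are at most $\xi/\delta$ in modulus, so that
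\be\label{nu}
\sum_{i=1}^3\lambda_i\beta_i^2\le\xi^2/\delta .
\ee

\section{Output statistics of the two-rail circuit}\label{error}

We now prove Eq.~(\ref{main}). The total variation distance is convex in $\varrho$ and $\bar n$ is linear, so it is enough to consider a pure input $\ket\psi$ with finite $\bar n$. Let $\ket\Omega$ be the state of the ancillas of step 2, and let $\hat N=\sum_j\hat d_j^\dagger\hat d_j$, so that $\bar n=\bra\psi\hat N\ket\psi$.

Denote by $\tilde p$ the joint distribution of the numbers $\hat b_j^\dagger\hat b_j$ after step 3. By Eq.~(\ref{loss}), a sample of $\tilde p$ is obtained from a sample of $p$ by deleting each photon independently with probability $\delta$. The distance between $p$ and $\tilde p$ is thus at most $\delta\bar n$. By Sec.~\ref{split}, the distance between $\tilde p$ and $p_{\rm sim}$ is at most $p_{\rm coll}$. Hence
\be\label{tri}
\frac12\sum_{\bf k}\big|p_{\rm sim}({\bf k})-p({\bf k})\big|\le\delta\bar n+p_{\rm coll}.
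\ee

We first bound the right-hand side of Eq.~(\ref{coll}) for an input vector $\ket\varphi$, not necessarily normalized, on which $\hat N$ is bounded. After step 3, Eqs.~(\ref{cov}) and~(\ref{idler}) give $\hat b_j'=-\hat X_j-\hat Y_j$, where $\hat X_j$ acts on the input and $\hat Y_j$ on the ancillas. Using $\hat{\bf c}_0=U_{\rm A}^\dagger\hat{\bf d}$, we have
\be
\hat X_j=\sqrt\eta\sum_{j'}\Big[(U_{\rm A}^*\alpha U_{\rm A}^\dagger)_{jj'}\hat d_{j'}+(U_{\rm A}^*\beta U_{\rm A}^{\rm T})_{jj'}\hat d_{j'}^\dagger\Big],
\ee
where $\alpha$ and $\beta$ are the diagonal matrices formed by the coefficients $\alpha_0$ and $\beta_0$ of the $M$ couplers. By Eq.~(\ref{ab}), each row of the two matrix products has Euclidean norm at most $\xi$. Any normalized combination $\hat e$ of the modes $\hat d_{j'}$ obeys $\hat e^\dagger\hat e\le\hat e\hat e^\dagger\le\hat N+1$. Consequently, for any vector $\ket\chi$,
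\be\label{X}
\|\hat X_j\chi\|\le2\xi\,\|(\hat N+1)^{1/2}\chi\| .
\ee
On the ancillas,
\be
\hat Y_j\ket\Omega=\sum_{j'}(U_{\rm A}^*)_{jj'}\sum_{i=1}^3\sqrt{\lambda_{ij'}}\,\beta_{ij'}\,\hat c_{ij'}^\dagger\ket\Omega .
\ee
This vector is orthogonal to $\ket\Omega$, and its squared norm is at most $\xi^2/\delta$ by Eq.~(\ref{nu}).

The signal and idler modes commute, and $\hat b_j\ket\varphi\ket\Omega=\sqrt\eta\,\hat d_j\ket\varphi\ket\Omega$. It follows that
\begin{align}
\avg{\hat b_j^\dagger\hat b_j\hat b_j'^\dagger\hat b_j'}
&=\eta\,\big\|\hat b_j'\hat d_j\ket\varphi\ket\Omega\big\|^2\\
&\le4\xi^2\bra\varphi\hat d_j^\dagger(\hat N+1)\hat d_j\ket\varphi+\frac{\xi^2}\delta\bra\varphi\hat d_j^\dagger\hat d_j\ket\varphi .\nonumber
\end{align}
Since $(\hat N+1)\hat d_j=\hat d_j\hat N$, summing over $j$ yields
\be\label{second}
p_{\rm coll}(\varphi)\le\frac{\xi^2}L\bra\varphi\big(4\hat N^2+\hat N/\delta\big)\ket\varphi .
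\ee

To remove the second moment, we set $N_0=\sqrt L/(2\xi)$ and split $\ket\psi=\ket{\psi_<}+\ket{\psi_>}$ into its components with $\hat N\le N_0$ and $\hat N>N_0$. The collision probability is the squared norm of a projection of the total state, and this state depends linearly on the input. Therefore,
\be
p_{\rm coll}(\psi)\le2\,p_{\rm coll}(\psi_<)+2\,\|\psi_>\|^2 .
\ee
On the first component, $4\xi^2\hat N^2/L\le\hat N/N_0$. On the second, $1\le\hat N/N_0$. Together with Eq.~(\ref{second}), this gives
\be
p_{\rm coll}(\psi)\le\frac{2\bar n}{N_0}+\frac{2\xi^2\bar n}{\delta L}=\frac{6\,\xi\bar n}{\sqrt L},
\ee
where we used $\delta=\xi/\sqrt L$. Inserting this bound into Eq.~(\ref{tri}) proves Eq.~(\ref{main}).

\section{Resource bound from photon-number conservation}\label{way}

Consider a simulator made of an ancillary state, a passive interferometer, photon counters and any classical processing that returns an outcome in every run. We purify the ancillary state into $\ket g$. Let $\hat E$, with $0\le\hat E\le1$, be the measurement operator on input and ancillas that corresponds to the outcome $n$. It commutes with the total photon number $\hat N_{\rm tot}$.

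The inputs $\ket{\psi_m}=\mathcal S(r)^\dagger\ket m$ ideally give the outcome $m$ with certainty. Writing $\ket{\Psi_m}=\ket{\psi_m}\ket g$, an error of at most $\varepsilon$ implies
\be
\|\hat E\Psi_{n-2}\|\le\sqrt\varepsilon,\qquad\|(1-\hat E)\Psi_n\|\le\sqrt\varepsilon .
\ee
Let $\hat\Delta=\hat N_{\rm tot}-\bar N$, where $\bar N$ is the midpoint of the mean photon numbers of $\Psi_n$ and $\Psi_{n-2}$. From $\hat\Delta=\hat\Delta\hat E+(1-\hat E)\hat\Delta$, we get
\be\label{wayineq}
|\bra{\Psi_n}\hat\Delta\ket{\Psi_{n-2}}|\le\sqrt\varepsilon\,\big(\|\hat\Delta\Psi_n\|+\|\hat\Delta\Psi_{n-2}\|\big).
\ee
Both sides are evaluated with the identity
\be
\mathcal S\hat a^\dagger\hat a\,\mathcal S^\dagger=\hat a^\dagger\hat a\cosh2r+\sinh^2r-\frac{\sinh2r}2(\hat a^2+\hat a^{\dagger2}).
\ee
The left-hand side of Eq.~(\ref{wayineq}) equals $\frac12\sqrt{n(n-1)}\sinh2r$. For $m=n$ or $n-2$,
\be
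\|\hat\Delta\Psi_m\|^2=V+\tfrac12(m^2+m+1)\sinh^22r+\cosh^22r .
\ee
Squaring Eq.~(\ref{wayineq}) then gives
\be
V+1\ge\Big[\frac{n(n-1)}{16\,\varepsilon}-\frac{n^2+n+3}2\Big]\sinh^22r .
\ee
For $n\ge2$ we have $n^2+n+3\le\frac92n(n-1)$, and Eq.~(\ref{V}) follows when $\varepsilon\le1/72$.

For comparison, the procedure of Sec.~\ref{proc} with $M=1$ has $V=(L-1)\sinh^22s+\sinh^22R$, which is at most $2L\sinh^22s+2\sqrt L\sinh2s$. Taking $L=\lceil49\xi^2n^2/\varepsilon^2\rceil$, and using $\xi\sinh2s=e^{2r}-1\le2\sinh2r$ and $\sinh2s\le1+2\sinh2r$, we obtain the scaling quoted in the main text.

The bound~(\ref{V}) is tight up to a constant factor. For a single squeezer, one may mix the input directly with $L-1$ copies of $\mathcal S(r)^\dagger\ket0$ through the matrix $O$, and return the number of ports with an odd count. Indeed, $O$ splits the virtual mode $\hat a(r)$ evenly, and squeezing conserves parity, as in Ref.~\cite{olson}. An error requires two virtual photons in one port, which has probability at most $n(n-1)/(2L)$. With $L=\lceil n(n-1)/(2\varepsilon)\rceil$, the variance is $V=\frac12(L-1)\sinh^22r\le n(n-1)\sinh^2(2r)/(4\varepsilon)$.

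\section{Number of runs in the time-unfolded scheme}\label{runs}

The device of Ref.~\cite{CC}, with TMSVs of parameter $0<\zeta<1$, records a pair of patterns with probability
\be\label{q}
\begin{split}
q({\bf k},{\bf m})&=A\,\zeta^{|{\bf k}|+|{\bf m}|}\,p({\bf k}|{\bf m}),\\
A&=(1-\zeta^2)^M\prod_{j=1}^M\cosh r_j .
\end{split}
\ee
For arbitrary $r_j$, it runs two circuits side by side, with opposite squeezing degrees. Its output distribution is then a product of two factors with equal normalization, each of the form~(\ref{q}), so a run gives at most two samples.

The target distribution is $\pi({\bf k},{\bf m})=p_0({\bf m})\,p({\bf k}|{\bf m})$. By the union bound, a rule that returns one of $T$ recorded samples has an output distribution $\pi'\le Tq$. If its error is at most $\varepsilon$, then
\be\label{bc}
1-\varepsilon\le\sum\min\{\pi,\pi'\}\le\sqrt T\sum\sqrt{\pi q}.
\ee
Let $\hat n$ be the total photon number of the $M$ modes, and let $\hat Z=\zeta^{\hat n/4}\,\UG^\dagger\zeta^{\hat n/2}\,\UG\,\zeta^{\hat n/4}$. By the Cauchy-Schwarz inequality,
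\begin{align}
\sum\sqrt{\pi q}&=\sqrt A\sum_{\bf m}\sqrt{p_0({\bf m})}\,\bra{\bf m}\hat Z\ket{\bf m}\nonumber\\
&\le\sqrt{A\Tr\hat Z^2}.\label{cs}
\end{align}
The passive circuits commute with $\hat n$ and drop out of the trace, which then factorizes over the modes.

To evaluate one factor, we set $\zeta=e^{-2\gamma}$ and $w=e^{2r_j}$. Mehler's formula gives the position kernel of $e^{-\gamma(\hat a^\dagger\hat a+1/2)}$ as
\be
\frac1{\sqrt{2\pi\sinh\gamma}}\exp\Big[-\frac{(x^2+x'^2)\cosh\gamma-2xx'}{2\sinh\gamma}\Big].
\ee
Conjugation by the squeezer multiplies the exponent by $w$ and the prefactor by $\sqrt w$. The trace is thus a four-dimensional Gaussian integral, equal to $e^{2\gamma}w/\sqrt{\det W}$. Here $W=(1+w)\cosh\gamma\,I-C$, and $C$ is the adjacency matrix of a four-cycle with alternating weights $1$ and $w$. The eigenvalues of $C$ are $\pm(1+w)$ and $\pm(1-w)$, whence
\be
\sqrt{\det W}=4w\cosh r_j\sinh\gamma\sqrt{\cosh^2\gamma+\sinh^2\gamma\sinh^2r_j}.
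\ee
Multiplying each trace by the corresponding factor $(1-e^{-4\gamma})\cosh r_j$ of $A$, we find
\be
A\Tr\hat Z^2=\prod_{j=1}^M\big(1+\tanh^2\gamma\,\sinh^2r_j\big)^{-1/2}.
\ee
Since $\tanh\gamma=(1-\zeta)/(1+\zeta)$, Eqs.~(\ref{bc}) and~(\ref{cs}) prove Eq.~(\ref{T}).

Finally, we show that tuning $\zeta$ does not help. Let $r_j=r$ for all $j$, let $\varepsilon\le1/4$, and suppose that the mean of $|{\bf m}|$ under $p_0$ is at most $\mu M$, with $\mu>0$. There are two cases.

If $(1-\zeta^2)\cosh r\le2^{-2-2\mu}$, consider the event $|{\bf m}|\le2\mu M$. It has probability at least $1/2$ under $\pi$, by Markov's inequality. It contains at most $2^{(1+2\mu)M}$ patterns ${\bf m}$, each of probability at most $A$ under $q$, so its probability under $q$ is at most $2^{-M}$. Hence $T\ge2^M/4$.

Otherwise, $(1-\zeta)/(1+\zeta)\ge(1-\zeta^2)/4>2^{-4-2\mu}/\cosh r$, and Eq.~(\ref{T}) applies. In both cases,
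\be
T\ge\tfrac14\big(1+2^{-8-4\mu}\tanh^2r\big)^{M/2},
\ee
which is exponential in $M$, uniformly in $\zeta$.

\end{document}
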